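\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\AL}{\operatorname{AL}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\cS}{\mathcal S}
\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Affine Linking Numbers as Intersection Numbers]
{Affine Linking Numbers of Wave Fronts as Intersection Numbers of Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernov and Rudyak showed that two disjoint $(n-1)$-spheres in the unit
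tangent bundle of an oriented manifold $M^n$, each homotopic to a fiber, have
an affine linking number $\AL$. It is an integer if $n$ is even, and an integer
modulo the degrees of maps $S^n\to M$ if $n$ is odd. For two wave fronts it
recovers the causality relation invariant $\CR$ from a single picture.

We give a short proof of these results. It rests on a formula: cone off both
spheres in $TM$ and take the intersection number of the cones. Two cones over
the same sphere fit together into a map $S^n\to TM$, and the degree of its
projection to $M$ is the entire ambiguity. For even $n$ this degree vanishes
by a count of coincidence points. Only elementary intersection theory is used.
\end{abstract}

\maketitle

\section*{Introduction}

We fix a connected oriented Riemannian manifold $M$ of dimension $n\ge 2$. It
has no boundary, is of class $C^\infty$, and may be compact or not. Its unit
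tangent bundle is denoted by $STM$.

A wave front emitted from a point of $M$ lifts to $STM$ if one records the
direction in which each of its points moves. The lift is an $(n-1)$-sphere
homotopic to a fiber. Generically the lifts of two fronts cross at isolated
moments, and the signed number of crossings so far is the \emph{causality
relation invariant} $\CR$. For two flashes of light, say, it counts with signs
the passages of the older front through the birthplace of the younger one
before the latter was born.

Thus $\CR$ is defined by the history of the fronts. The main result of Chernov
and Rudyak \cite[Theorems 4.7 and 4.9]{CR} is that its image in a certain
quotient $\A(M)$ of $\Z$ depends only on the present position of the lifts.
This image is the \emph{affine linking invariant} $\AL$. The group $\A(M)$ is
$\Z$ for even $n$, and $\Z$ modulo the degrees of maps $S^n\to M$ for odd $n$.

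We prove this result, in the same generality, by writing $\AL$ down. A homotopy
$F_r$, $0\le r\le1$, from a fiber to a sphere $f$ gives a disk
$ry\mapsto rF_r(y)$ in $TM$ with boundary $f$. We call it a \emph{cone} over
$f$. If $C_1$ and $C_2$ are cones over disjoint spheres $f_1$ and $f_2$, then
\[
\AL(f_1,f_2)=C_1\cdot C_2\quad\text{in }\A(M).
\]
The proof consists of three observations. Since time has become the radius,
crossings are intersection points of cones (Lemma~\ref{crossing}). Replacing
one cone by another changes $C_1\cdot C_2$ by the degree of a map
$h:S^n\to M$ (Lemma~\ref{change}). For even $n$, counting the coincidences of
$h$ with a push-off of itself in two ways gives $2\deg h=0$
(Lemma~\ref{even}).

Linking numbers of fronts in Euclidean space go back to Tabachnikov~\cite{T}
and, in connection with causality, to Low~\cite{L}; see also Nat\'ario and
Tod~\cite{NT}. For general $M$, the proof in \cite{CR} counts crossings along
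a path and shows that the count around any loop vanishes in $\A(M)$. It
examines how generic disks meet the discriminant, passes to generators of the
fundamental group of the space of pairs of spheres, and converts maps of
$S^1\times S^{n-1}$ into maps of $S^n$. For even $n$ it also uses the transfer
and the Euler class. Chernov and Rudyak later built a general theory of affine
linking on a pairing of bordism groups of mapping spaces~\cite{CR05}, and
obtained the present invariant from it in \cite{CR08}. That version is the one
used in later work such as~\cite{CM}. None of these steps is needed below.

The theorems in this paper are those of \cite{CR}. What we believe to be new
is the formula and the proof it gives. The ingredients have familiar models.
The linking number of two knots in $S^3$ is the intersection number of
surfaces that they bound in the $4$-ball \cite[\S4.5]{GS}. Turning time into
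a radial coordinate is how the trace of a Legendrian isotopy is placed in a
symplectization; see for example~\cite{EHK}. Lemma~\ref{even} uses two
standard devices of coincidence theory, both found in the work of
Koschorke~\cite{K04,K06}: pushing a map off itself along a vector field, and
splitting a pair of maps of a sphere as $(h,\mathrm{const})+(\mathrm{const},h)$.

Section~\ref{prelim} fixes signs and introduces cones, and Section~\ref{cri}
recalls the invariant $\CR$. The three lemmas are proved in
Section~\ref{cones} and the theorems are deduced in Section~\ref{al}.
Section~\ref{examples} contains two examples.

\section{Preliminaries: crossings, intersection numbers and cones}
\label{prelim}

Let $p:TM\to M$ be the projection, let $S_x$ be the unit sphere of $T_xM$, and
let $B\subset\R^n$ be the closed unit ball. We use the orientations of
\cite{CR}. Unit spheres are oriented with the outer normal placed last, and
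$STM$ is oriented with the base first and the fiber second. We orient $TM$ in
the same order. Then the polar coordinates
\[
S^{n-1}\times(0,1]\to B,\quad (y,r)\mapsto ry,
\qquad
STM\times(0,\infty)\to TM,\quad (z,r)\mapsto rz
\]
preserve orientation. The degree of a map $S^n\to M$ is the signed number of
preimages of a regular value of a smooth approximation. It is zero if $M$ is
not compact.

The symbol $\eps_x$ stands for any smooth map $S^{n-1}\to S_x$ of degree one.
Let $\cS$ be the space of smooth maps $S^{n-1}\to STM$ homotopic to some
$\eps_x$, and let $\Sigma\subset\cS\times\cS$ be the set of pairs whose images
meet.

\begin{defin}\label{sign}
A \emph{crossing} of a path $(f_1^t,f_2^t)$ in $\cS\times\cS$ is a triple
$(t,y_1,y_2)$ with $f_1^t(y_1)=f_2^t(y_2)$. Let $\fr_i$ be a positive frame of
$S^{n-1}$ at $y_i$, and write $\dot f_i=\partial_tf_i^t(y_i)$. The crossing is
\emph{transverse} if the path is smooth near time $t$ and
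\begin{equation}\label{frame}
\bigl(df_1^t(\fr_1),\ \dot f_1-\dot f_2,\ df_2^t(\fr_2)\bigr)
\end{equation}
is a frame of $STM$. Its \emph{sign} is $+1$ if this frame is positive and
$-1$ otherwise.

A path $\gamma:[a,b]\to\cS\times\cS$ is \emph{generic} if its ends are not in
$\Sigma$ and all its crossings are transverse. The crossings are then isolated,
hence finite in number, and $\sigma(\gamma)$ denotes the sum of their signs.
\end{defin}

\begin{rem}
In \cite{CR} simultaneous crossings are excluded, and the middle vector of
\eqref{frame} is replaced by the difference of the two displacements over a
short time $\delta>0$. That difference is
$\delta(\dot f_1-\dot f_2)+o(\delta)$, so it gives the same sign. We understand
transversality in the usual first order sense, so that a path which merely
touches $\Sigma$ and turns back does not count as passing through it.
\end{rem}

We recall the basic facts about intersection numbers; see
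\cite[Chapter~3]{GP} or \cite[Chapter~5]{H}. Let $a:P\to X$ and $b:Q\to X$ be
continuous maps of compact oriented $n$-manifolds to an oriented
$2n$-manifold, and suppose that
\begin{equation}\label{boundary}
a(\partial P)\cap b(Q)=\emptyset=a(P)\cap b(\partial Q).
\end{equation}
Make $a$ and $b$ smooth and transverse by a small perturbation, and count the
pairs $(u,w)$ with $a(u)=b(w)$. A pair counts as $+1$ if positive frames of
$P$ and $Q$, in this order, are sent to a positive frame of $X$, and as $-1$
otherwise. The resulting integer $a\cdot b$ is invariant under homotopies that
preserve \eqref{boundary}. It is additive when $P$ or $Q$ is cut into pieces
that satisfy \eqref{boundary}, and $b\cdot a=(-1)^n\,a\cdot b$. For closed $Q$,
the map $a\mapsto a\cdot b$ is a homomorphism $\pi_n(X)\to\Z$.

\begin{defin}\label{cone}
A \emph{cone} over $f\in\cS$ is a map
\[
C:B\to TM,\qquad C(ry)=rF_r(y)\quad(0\le r\le 1,\ y\in S^{n-1}),
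\]
where $F_r:S^{n-1}\to STM$ is a homotopy such that $F_1=f$ and such that, for
all small $r$, the map $F_r$ is the restriction of a fixed orientation
preserving linear isometry $\lambda:\R^n\to T_xM$. The point $x$ is the
\emph{apex} of $C$.
\end{defin}

Thus $C=\lambda$ near $0$, $C=f$ on the boundary, and
\begin{equation}\label{length}
|C(u)|=|u|\quad\text{for all }u\in B.
\end{equation}
Any two maps $S^{n-1}\to S_x$ of degree one are homotopic, by Hopf's theorem.
So $\eps_x$ has a cone lying in $T_xM$, and every $f\in\cS$ has a cone. If
$(f_1,f_2)\notin\Sigma$ and $C_i$ is a cone over $f_i$, then \eqref{length}
implies \eqref{boundary}. Hence $C_1\cdot C_2$ is defined.

\section{The causality relation invariant}\label{cri}

\begin{defin}
A \emph{wave front} born at $x\in M$ at time $T$ is a smooth family of maps
$\wt W(t):S^{n-1}\to STM$, $t\ge T$, such that $\wt W(T)$ is an orientation
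preserving diffeomorphism onto $S_x$. We put $\wt W(t)=\wt W(T)$ for $t<T$,
and $W(t)=p\circ\wt W(t)$.
\end{defin}

In \cite{CR} the motion is governed by a propagation law, and $\wt W(t)(y)$ is
the direction of the velocity of the point $W(t)(y)$. We do not need these
assumptions.

Let $W_i$ be born at $x_i$ at time $T_i$, for $i=1,2$, and put
$\rho(t)=(\wt W_1(t),\wt W_2(t))$. The pair of fronts is \emph{generic} if
$\rho(T_1),\rho(T_2)\notin\Sigma$ and all crossings of $\rho$ are transverse.
In particular $x_1\ne x_2$.

\begin{defin}
Consider a generic pair of fronts. A \emph{dangerous intersection} is a
crossing of $\rho$ after both births, taken with its sign.

A \emph{baby-intersection} is a pair $(s,y)$ with $T_i<s<T_j$ and
$W_i(s)(y)=x_j$, where $\{i,j\}=\{1,2\}$. Let $e=\pm1$ be the orientation of
the frame $(dW_i(\fr),\dot W_i)$ of $M$, where $\fr$ is a positive frame at
$y$. The sign of the baby-intersection is $e$ if $i=1$, and $(-1)^ne$ if
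$i=2$. The fronts are \emph{causally related} if a baby-intersection occurs.

For $\rho(t)\notin\Sigma$, the invariant $\CR(W_1(t),W_2(t))$ is the sum of
the signs of all dangerous intersections and baby-intersections before
time~$t$.
\end{defin}

These signs are chosen so that
\begin{equation}\label{crsum}
\CR(W_1(t),W_2(t))=\sigma\bigl(\rho|_{[t_0,t]}\bigr)
\qquad\text{for } t_0<\min(T_1,T_2,t).
\end{equation}
Indeed, there are no crossings before the first birth. Between the births one
component of $\rho$ is a motionless fiber, so the crossings are exactly the
baby-intersections. If $i=1$, then \eqref{frame} ends with a positive frame of
the fiber and its first $n$ vectors project to $(dW_1(\fr),\dot W_1)$, so its
sign is $e$. If $i=2$, then the frame of the fiber comes first, and moving it
to the end is an even permutation because $n(n-1)$ is even. The other vectors
project to $(-\dot W_2,dW_2(\fr))$, which has sign $(-1)^ne$.

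\section{Intersection properties of cones in $TM$}\label{cones}

\begin{lem}\label{crossing}
Let $\gamma(t)=(f_1^t,f_2^t)$, $a\le t\le b$, be a generic path, and let $C_i$
be a cone over $f_i^a$. Then there are cones $C_i'$ over $f_i^b$ with
\[
C_1'\cdot C_2'=C_1\cdot C_2+\sigma(\gamma).
\]
\end{lem}

\begin{proof}
Rescale time so that $[a,b]=[\frac12,1]$, and put
\[
C_i'(u)=\tfrac12C_i(2u)\ \text{ for }|u|\le\tfrac12,
\qquad
C_i'(ry)=rf_i^r(y)\ \text{ for }\tfrac12\le r\le1.
\]
By \eqref{length} these cones can meet only at equal radii, and they do not
meet at radius $\frac12$. The inner balls contribute $C_1\cdot C_2$. The outer
shells meet exactly at the crossings of $\gamma$. At a crossing their positive
frames, written in $STM\times(0,\infty)$, together form
\[
\bigl(df_1^r(\fr_1),\ \dot f_1+\partial_r,\ df_2^r(\fr_2),\
\dot f_2+\partial_r\bigr).
\]
Subtracting the last vector from the $n$-th gives the frame \eqref{frame}
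followed by $\dot f_2+\partial_r$. So the intersection is transverse and has
the sign of the crossing.
\end{proof}

Now let $C$ and $C'$ be two cones over the same $f\in\cS$. Regard $S^n$ as two
copies of $B$ glued along the boundary, the second with reversed orientation.
Let $g:S^n\to TM$ be equal to $C$ on the first copy and to $C'$ on the second,
and put
\[
h=p\circ g:S^n\to M.
\]

\begin{lem}\label{change}
If $D$ is a cone over a sphere disjoint from $f$, then
$C\cdot D-C'\cdot D=\deg h$.
\end{lem}

\begin{proof}
The left side is $g\cdot D$. Shrink $g$ through the maps $sg$, with $s$ going
from $1$ to $0$. These maps avoid $D(\partial B)$: for $s=1$ by the hypothesis
and \eqref{length}, and for $s<1$ because $|sg|<1$. Hence $g\cdot D=h\cdot D$,
where $M$ is identified with the zero section. The cone $D$ meets the zero
section only at its apex $x$, and there it is a positively oriented piece of
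the fiber $T_xM$. Therefore $h\cdot D$ is the signed number of preimages of
$x$ under $h$, which is $\deg h$.
\end{proof}

\begin{lem}\label{even}
If $n$ is even, then $\deg h=0$.
\end{lem}

\begin{proof}
We may assume that $M$ is compact. Let $\Delta\subset M\times M$ be the
diagonal. For every $x$, the submanifold $M\times\{x\}$ meets $\Delta$
transversally and positively. So does $\{x\}\times M$, because for even $n$
the exchange of factors preserves the orientation of $M\times M$, and it fixes
$\Delta$ pointwise.

Take $\delta>0$ smaller than the injectivity radius of $M$ and put
$k=\exp(\delta g):S^n\to M$. Then $h(u)=k(u)$ only where $g(u)=0$, that is, at
the centers of the two balls. Near each center $(h,k)$ has the form
$u\mapsto(x,\exp_x(\delta\lambda u))$, a positive parametrization of a piece
of $\{x\}\times M$. The second ball has reversed orientation, so
\[
(h,k)\cdot\Delta=1-1=0.
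\]
On the other hand, letting $\delta$ go to $0$ deforms $(h,k)$ to $(h,h)$. In
$\pi_n(M\times M)=\pi_n(M)\oplus\pi_n(M)$ we have $(h,h)=(h,c)+(c,h)$, where
$c$ is a constant map. Hence
\[
(h,k)\cdot\Delta=(h,c)\cdot\Delta+(c,h)\cdot\Delta=2\deg h.\qedhere
\]
\end{proof}

\section{The affine linking invariant $\AL$ and its relation to $\CR$}
\label{al}

\begin{defin}
As in \cite{CR}, put $\A(M)=\Z$ if $n$ is even and
$\A(M)=\Z/\deg(\pi_n(M))$ if $n$ is odd. Let $q:\Z\to\A(M)$ be the quotient
map. For $(f_1,f_2)\in\cS\times\cS\setminus\Sigma$, choose cones $C_i$ over
$f_i$ and put
\[
\AL(f_1,f_2)=q(C_1\cdot C_2).
\]
\end{defin}

\begin{thm}[{\cite[Theorem 4.7]{CR}}]\label{Main}
The element $\AL(f_1,f_2)$ does not depend on the cones. It is zero for the
pairs $(\eps_{x_1},\eps_{x_2})$ with $x_1\ne x_2$, and every generic path
$\gamma:[a,b]\to\cS\times\cS$ satisfies
\begin{equation}\label{jump}
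\AL(\gamma(b))-\AL(\gamma(a))=q(\sigma(\gamma)).
\end{equation}
In particular, $\AL$ is a well-defined function
$\pi_0(\cS\times\cS\setminus\Sigma)\to\A(M)$, and a positive transverse
crossing increases it by $1$.
\end{thm}

\begin{proof}
By Lemma~\ref{change}, another choice of $C_1$ changes $C_1\cdot C_2$ by the
degree of a map $h:S^n\to M$. We have $q(\deg h)=0$, by the definition of $q$
if $n$ is odd and by Lemma~\ref{even} if $n$ is even. The same applies to
$C_2$, since $C_1\cdot C_2=(-1)^nC_2\cdot C_1$. The maps $\eps_{x_1}$ and
$\eps_{x_2}$ have cones in the disjoint fibers $T_{x_1}M$ and $T_{x_2}M$.
Finally, \eqref{jump} is Lemma~\ref{crossing}. It applies in particular to
every path that misses $\Sigma$.
\end{proof}

In \cite{CR} the invariant is defined as $q(\sigma(\gamma))$, where $\gamma$
is a generic path from $(\eps_{x_1},\eps_{x_2})$ to $(f_1,f_2)$.
Theorem~\ref{Main} shows that this does not depend on $\gamma$ and agrees with
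our definition.

\begin{thm}[{\cite[Theorem 4.9]{CR}}]\label{main}
For a generic pair of wave fronts, and any time $t$ at which their lifts are
disjoint,
\[
q\bigl(\CR(W_1(t),W_2(t))\bigr)=\AL\bigl(\wt W_1(t),\wt W_2(t)\bigr).
\]
\end{thm}

\begin{proof}
Apply \eqref{jump} to the path in \eqref{crsum}. This path starts at a pair
$(\eps_{x_1},\eps_{x_2})$ with $x_1\ne x_2$, where $\AL$ is zero.
\end{proof}

\begin{rem}
If both spheres can be deformed to fibers over an open set $U\subset M$, then
the cones can be chosen in $TU$. The computation of $C_1\cdot C_2$ then
involves nothing outside $U$.
\end{rem}

This completes the proof of the main results. For completeness we add the two
facts from \cite{CR} that are used in applying them, with essentially the
original arguments. The first says that $q$ seldom loses information.

\begin{prop}\label{group}
We have $\A(M)=\Z$ unless $M$ is a closed odd-dimensional rational homology
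sphere with finite fundamental group. In that case $\A(M)=\Z/m\Z$, where
$m\ge0$ is divisible by $|\pi_1(M)|$, and $m=1$ only if $M$ is a homotopy
sphere.
\end{prop}

\begin{proof}
Suppose that $h:S^n\to M$ has degree $d\ne0$. Then $M$ is closed. The map $h$
lifts to the universal cover, so this cover is compact and $|\pi_1(M)|$
divides $d$. Let $K$ be a field in which $d\ne0$. If $H^i(M;K)$ contained a
class $\alpha\neq0$ with $0<i<n$, Poincar\'e duality would give $\beta$ with
$\langle\alpha\cup\beta,[M]\rangle=1$, and then
$d=\langle h^*\alpha\cup h^*\beta,[S^n]\rangle=0$ in $K$. So $M$ is a homology
sphere over $K$, and in particular over $\Q$. If $d=1$, then $M$ is simply
connected and is a homology sphere over every field, hence a homotopy sphere.
\end{proof}

\begin{cor}[{\cite[Theorem 4.10]{CR}}]
Let $M$ be complete with non-positive sectional curvature. Consider a generic
pair of fronts whose lifts move, once born, by the geodesic flow at the same
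constant speed. Then $\A(M)=\Z$, and after both births
$\AL(\wt W_1(t),\wt W_2(t))\ne0$ if and only if the fronts are causally
related.
\end{cor}

\begin{proof}
By the Hadamard theorem \cite[Chapter~7]{dC}, $\exp_x:T_xM\to M$ is a smooth
covering map for every $x$. Hence $\pi_n(M)=0$ and $\A(M)=\Z$. Moreover
$\exp_x$ preserves orientation everywhere, so all baby-intersections have the
same sign. The lifts are disjoint at the second birth and are carried by the
same flow afterwards, so there are no dangerous intersections. By
Theorem~\ref{main}, $|\AL|$ is the number of baby-intersections.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}
Let $f\in\cS$ have a cone $C$, and let $x$ be a point not on the front
$p\circ f$. As a cone over the fiber $S_x$ take the unit ball of $T_xM$. Then
$\AL(f,\eps_x)$ is the class in $\A(M)$ of the degree of $p\circ C:B\to M$
over $x$. For $M=\R^n$ this is the winding number of the front around $x$;
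compare the affine winding numbers of \cite{CRw}.
\end{ex}

\begin{ex}
Lemma~\ref{even} has no analogue for odd $n$. On the round unit sphere
$M=S^n$, let a front leave $x_1$ at time $0$ along geodesics of unit speed.
Let $x_2$ be at distance $d\in(0,\pi)$ from $x_1$. At time $2\pi$ the lift is
back in its initial position, so $\gamma(t)=(\wt W(t),\eps_{x_2})$,
$0\le t\le2\pi$, is a loop, where $\eps_{x_2}$ is taken to be a
diffeomorphism. It has two crossings, at times $d$ and $2\pi-d$. The Jacobian
of $\exp_{x_1}$ at radius $t$ is $(\sin t/t)^{n-1}$, so
$\sigma(\gamma)=1+(-1)^{n-1}$. This is $0$ for even $n$, as
Theorem~\ref{Main} requires. For odd $n$ it is $2$, and so no integer-valued
function satisfies the crossing rule on $S^n$.
\end{ex}

\end{document}
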